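# Finitely many obstructions to Alon–Tarsi number five on every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph of Euler genus $g$ with Alon–Tarsi number greater than 5 has a subgraph on $O(g)$ vertices with Alon–Tarsi number greater than 5. This extends the finiteness theorems of Thomassen (colouring) and of Postle and Thomas (list colouring) to the polynomial method and to online list colouring. We also show that edge-width $\Omega(\log g)$ forces Alon–Tarsi number at most 5. Both orders of magnitude are optimal.

## 1. Introduction

Graphs are finite and simple. Let $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign. For $f:V(G)\to\mathbb Z$, the graph $G$ is *$f$-AT* if $P_G$ has a monomial with nonzero coefficient in which each $x_v$ has exponent less than $f(v)$. The least constant $f$ with this property is $AT(G)$. An $f$-AT graph is $f$-choosable [1] and $f$-paintable, that is, online $f$-choosable [14]. We write $d_X(v)$ for the number of neighbours of $v$ in $X$.

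Cho, Choi, Park and Zhu [3] ask which list-colouring bounds also hold for the Alon–Tarsi number. They cite Thomassen's extension theorem [15] and its use on surfaces as motivation. They then settle extension problems with up to three special vertices in $K_4$-minor-free graphs. We address the question for five colours on all surfaces.

The best previous results that we know are the following.

- Thomassen [16] proved that each surface has finitely many minimal non-5-colourable graphs.
- Postle and Thomas [12] proved the list version, with the bound $O(g)$ on the number of vertices. They also showed that edge-width $\Omega(\log g)$ implies 5-choosability. Postle and Smith-Roberge [10] extended the edge-width result to correspondence colouring, which is incomparable with the Alon–Tarsi number.
- For paintability, Riasat and Schauz [13] proved finiteness for six or more colours.
- Zhu [18] proved that planar graphs have $AT\le5$.
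- Graphs whose edge-width is large in terms of the surface are 5-paintable [7]. They also have $AT\le 5$, by [6] together with [17].

Here the *edge-width* is the length of a shortest non-contractible cycle. Our main result is the following.

**Theorem 1.** There is an absolute constant $c$ with the following property. Let $G$ embed in a surface of Euler genus $g$, let $X\subseteq V(G)$, and suppose $|V(G)|>c(g+|X|)$. Then there is a nonempty $D\subseteq V(G)\setminus X$ such that $G[D]$ is $(5-d_{V(G)\setminus D})$-AT.

**Theorem 2.** There is an absolute constant $c$ such that the following hold for every graph $G$ embedded in a surface of Euler genus $g$.

(a) If $AT(G)>5$, then $G$ has a subgraph with at most $cg$ vertices and $AT>5$. The same holds for the paint number and the choice number.

(b) More generally, let $f=5$ outside a set $X$. If $G$ is not $f$-AT, then some subgraph with at most $c(g+|X|)$ vertices is not $f$-AT.

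(c) If the edge-width exceeds $c\log(g+1)$, then $AT(G)\le5$.

(d) Suppose the edge-width exceeds $cg$ and the vertices of $X$ have pairwise distance greater than $c$. Then $G$ is $f$-AT for $f=1$ on $X$ and $f=5$ elsewhere.

By (a) and [5], the properties $AT\le5$ and 5-paintability are decidable in linear time on each fixed surface.

The order in (c) is optimal even for ordinary colouring; see [12]. For (a), chain $t$ copies of $K_6-e$ at their vertices of degree four, and join the two ends by an edge. This graph has Euler genus $O(t)$ and is not 5-colourable, while its proper subgraphs are 4-degenerate.

**Method.** The topological theory of hyperbolic families [12] reduces the theorems to an inequality for discs (Section 4) and one for cylinders (Sections 5–7). We do not use the list versions of these inequalities, so we also obtain new proofs of them.

Several ideas come from earlier work. Our potential is a form of the deficiency of [11], and deletable sets appear in [9]. Colouring along a shortest path is used in [4]. Saving one neighbour is the weak-degeneracy operation of [2], shown to be valid for Alon–Tarsi numbers in [17]. We use that the polynomial method can save a whole clique.

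## 2. Algebraic tools

The property of being $f$-AT is preserved by taking subgraphs and by increasing $f$.

**Lemma 2.1.**

(a) Let $V(G)=A\sqcup B$. If $G[A]$ is $f$-AT and $G[B]$ is $(f-d_A)$-AT, then $G$ is $f$-AT.

(b) Let $f(v)\ge1$, and let $K\subseteq N(v)$ be a possibly empty clique with $f(k)<f(v)$ for all $k\in K$. Obtain $f'$ from $f$ by subtracting 1 on $N(v)\setminus K$. If $G-v$ is $f'$-AT, then $G$ is $f$-AT.

*Proof.* (a) The part of $P_G$ of least degree in the variables of $A$ is $\pm P_{G[A]}P_{G[B]}\prod_{b\in B}x_b^{d_A(b)}$.

(b) Let $I$ be the ideal generated by all $x_u^{f(u)}$. We must show that $P_G\notin I$. Put $m=f(v)$ and divide with remainder in $x_v$:
$$x_v^{m-1}=q\prod_{k\in K}(x_v-x_k)+r .$$
By Lagrange interpolation, $P_{G[K]}\,r$ is a polynomial combination of the powers $x_k^{m-1}$ with $k\in K$. Hence it lies in $I$. Since $P_{G[K]}$ divides $P_{G-v}$,
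$$qP_G\equiv\pm\, x_v^{m-1}P_{G-v}\prod_{u\in N(v)\setminus K}x_u \pmod I .$$
The right side is not in $I$, by hypothesis. ∎

We also use two published results.

**Zhu's theorem [18].** Let $G$ be a plane graph, with $f\ge3$ on the vertices of a face $F$ and $f\ge5$ elsewhere. Then $G$ is $f$-AT. If $ab$ is an edge on $F$, then $G-a-b$ is $(f-d_{\{a,b\}})$-AT.

**Degree theorem [8].** A 2-connected graph $G$ that is neither complete nor an odd cycle is $d_G$-AT.

## 3. States and moves

Fix a simple triangulation $T$ of the sphere. We identify vertex sets with the subgraphs they induce, and write $e(S)$ for the number of edges in $S$.

A *state* is a pair $\sigma=(S,f)$ with $S\subsetneq V(T)$ and $f:S\to\mathbb Z_{\le5}$, such that:

- $T-S$ has at most two components, called *holes*;
- $f=5$ on the *interior* vertices, meaning those with no neighbour in a hole.

We call $f(v)$ the *value* of $v$. A *$k$-vertex* is a vertex of value $k$. Degrees $d(v)$ are taken in $S$, and $v$ is *tight* if $d(v)=f(v)$.

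The state is *colourable* if $S$ is $f$-AT, and *closed* if $f\ge3$. It is *one-sided* if all vertices of value less than 5 are adjacent to the same hole.

A set $D\subseteq S$ is *deletable* if it is $(f-d_{S\setminus D})$-AT. The state is *irreducible* if it has no nonempty deletable set. In that case $d\ge f$, and the state is uncolourable unless it is empty.

We use three operations.

- *Absorbing* a set $M$ gives $\sigma-M=(S\setminus M,\ f-d_M)$. This preserves irreducibility.
- *Colouring $v$, saving $K$* is the operation of Lemma 2.1(b).
- *Discarding* a deletable set removes it and changes no values. For example, we may discard a vertex with $f(v)>d(v)$.

Colouring and discarding preserve uncolourability, by Lemma 2.1.

Define the *potential* of $\sigma$ and the *cost* of $M$ by
$$\rho(\sigma)=e(S)-\sum_{v\in S}(f(v)-2),\qquad c(M)=\sum_{v\in M}(f(v)-2)-e(M).$$
Then $\rho(\sigma-M)=\rho(\sigma)+c(M)$.

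**Lemma 3.1.** Let $\sigma$ be nonempty, one-sided and irreducible. If $|S|=1$, then $\rho\ge2$, with equality only for a tight vertex. If $|S|\ge2$, then $\rho\ge3$, with equality only for a clique of at most three tight vertices.

*Proof.* We have $\rho=\sum_v(d(v)-f(v))+2|S|-e(S)$. This settles $|S|\le3$.

By Zhu's theorem, some vertex has value at most 2, and absorbing it does not increase $\rho$. So it suffices to prove $\rho\ge4$ when $|S|=4$. This can fail only for a tight $K_4-e$ or for $K_4$. The first is colourable by the degree theorem. In the second, all four vertices are adjacent to one hole, which gives a $K_5$ minor. ∎

A *move* on an irreducible state $\sigma$ absorbs a proper, possibly empty, subset and then performs colourings and discardings. Let $M$ be the set of all removed vertices. We require each component of $M$ to be adjacent to a hole; the intermediate pairs need not be states. The *result* is an uncolourable state $(S\setminus M,\ f-d_M+s)$ with $0\le s\le d_M$. We say that $v$ has $s(v)$ *tokens*.

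Let $R$ be a largest deletable set of the result, and put $H=S\setminus(M\cup R)$. By Lemma 2.1(a), $H$ is nonempty and irreducible with the values of the result. The *pieces* of the move are:

- the components of $H$, with these values;
- the state $\sigma-(M\cup H)$ on $R$, if $R\neq\emptyset$. We write $\rho(R)$ for its potential.

Each component of $H$ contains a vertex of value less than 5, by Zhu's theorem. Each component of $R$ has a token, since $\sigma-M$ is irreducible. Thus all these components are adjacent to $M$ or to a hole, and the pieces are irreducible states. If $\sigma$ is one-sided at the hole $U$ and $U\cup M$ is connected, then all pieces are one-sided. Counting edges gives
$$\rho(\sigma)=s(H)-c(M)+\sum_{\text{pieces }\pi}\rho(\pi). \tag{1}$$

A move is *profitable* if $c(M)\le1$ and it has either at least two pieces or more than $c(M)$ tokens. A *run* is a sequence of vertices, absorbed in turn, each of which has value exactly 2 when absorbed. A run has cost 0.

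**Lemma 3.2.** Let $M$ be a run in an irreducible state.

(a) If some $x\in M$ has at most one neighbour in $S\setminus M$, then a profitable move removes an initial segment of $M$.

(b) Let $x\in S\setminus M$ with $M\cup\{x\}\ne S$. Absorbing $M\cup\{x\}$ is profitable if $x$ has value at most 1 in $\sigma-M$. It is also profitable if, in $\sigma-M$, the vertex $x$ has value 2, is adjacent to only one hole, and its neighbours are not consecutive around it.

*Proof.* (a) When $x$ is absorbed, it has at least two neighbours. Stop the run when exactly one of them remains. Colour this segment in order, but skip $x$. Each later neighbour of $x$ now has value 3 at its turn, so it can save $x$. Finally discard $x$. The cost is 0, and the remaining neighbour has a token.

(b) In the first case the cost is negative. In the second, a cycle through $x$ and the hole separates two remaining neighbours of $x$. ∎

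## 4. The disc inequality

**Proposition 4.1.** There is an absolute constant $C_0$ such that every one-sided irreducible state satisfies $|S|\le C_0\rho$.

*Proof.* Put $N=3^{14}$, $\alpha=1/(8N)$ and $\varepsilon=\alpha/N$. We show that every nonempty such state satisfies
$$\Phi:=\rho-\alpha(3|S|-e(S))-\varepsilon|S|\ge 3/2 .$$
Since $e(S)\le3|S|$, we can then take $C_0=1/\varepsilon$.

Let $\sigma$ be a smallest counterexample. Lemma 3.1 gives $|S|>N$. For a move with $p$ pieces, all one-sided, (1) and minimality give
$$\Phi(\sigma)\ge \tfrac32p+s(H)-c(M)+\alpha(i(M)-3|M|)-\varepsilon|M|,$$
where $i(M)$ counts the edges of $S$ meeting $M$. Hence no such move with $|M|\le N$ is profitable. Also, every run with $|M|\le N$ satisfies $i(M)\le3|M|$.

By Zhu's theorem, we can absorb all of $S$ in an order in which each vertex has value at most 2 at its turn. Let $W(v)$ be the set of vertices from which an increasing path leads to $v$, including $v$. Absorbing a union of such sets in the inherited order gives each of its vertices the same value at its turn as before.

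Let $v$ be the first vertex that has value at most 1 at its turn or satisfies $|W(v)|>3^{12}$. It exists because the last vertex has value at most 0. If its value is at most 1, this is already forced by at most four earlier neighbours. The union of their sets $W(\cdot)$ then contradicts Lemma 3.2(b).

So $W=W(v)$ is a run. Each of its vertices has at most three earlier neighbours, and $3^{12}<|W|\le3^{13}+1$.

By Lemma 3.2(a), each vertex of $W$ has at least two neighbours outside $W$. Each vertex other than $v$ also has a later neighbour in $W$. Since $i(W)\le3|W|$, all but at most one vertex of $W-v$ is *regular*: it has exactly one later neighbour in $W$ and exactly two neighbours outside $W$.

By its size, $W$ contains an increasing path on twelve vertices ending at $v$. This path has five consecutive regular vertices $p_1,\dots,p_5$. If $p_1$ or $p_2$ is adjacent to a second hole, put $(x_0,x,u)=(p_3,p_4,p_5)$. Otherwise put $(x_0,x,u)=(p_1,p_2,p_3)$.

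By regularity, we can reorder $W(u)$ as a run ending with $x_0,x,u$. Each of $x_0$ and $x$ is adjacent to only one hole at its turn. By Lemma 3.2(b), its three remaining neighbours are consecutive.

Consider the state just after $x_0$ is absorbed. Here $x$ has value 2, and $u$ has value 3 and degree 4. The neighbours of $x$ are $u,a,z$, where $a$ is a common neighbour of $x_0$ and $x$. So $a$ has value at most 4.

By Lemma 3.2, neither $a$ nor $z$ has value at most 2 after $x$ and $u$ are absorbed. Therefore $a$ has value 4 and is not adjacent to $u$. It follows that $z$ is adjacent to $a$ and $u$, and has value 5.

Now colour $z$ saving $\{x,u\}$, colour $a$ saving $x$, discard $x$, and discard $u$. The total cost is 1, and the other two neighbours of $u$ each have a token. This move is profitable, a contradiction. ∎

## 5. Colouring annuli

Every irreducible state has the following property, which is preserved when vertices are removed.

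**(E)** If a side of a cycle of length at most four in $S$ contains no vertex of a hole, then it contains no vertex.

Otherwise, absorbing everything but that side would leave a one-sided state with $\rho\le1$, by Euler's formula. This contradicts Lemma 3.1.

**Lemma 5.1 (cleaning).** Let a closed state have holes $U_1,U_2$ with disjoint neighbourhoods. Let $K$ be the component of $T-N(U_1)$ containing $U_2$. Then $C=N(K)$ is an induced cycle. Each component of $T-(U_1\cup K\cup C)$ has at most two neighbours on $C$ and is deletable.

*Proof.* Every vertex of $C$ has neighbours in both $U_1$ and $K$. So $C$ is a minimal separator of a triangulation, and hence an induced cycle.

The edges from $C$ to the connected sets $U_1$ and $K$ confine the neighbours on $C$ of any other component $D$ to the ends of one edge $ab$. Apply Zhu's theorem to $D\cup\{a,b\}$ and the face containing $U_1\cup K$. ∎

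*Cleaning at $U_1$* discards these components. We say that their vertices are *cut off*, and that the vertices of $C$ *survive*.

An *annulus* is a closed state that satisfies (E) and has two holes $U_1,U_2$ whose neighbourhoods $B_1,B_2$ are disjoint induced cycles. Each hole is then a whole side of its cycle.

The *width* $\delta$ of a state is the least number of inner vertices of a path in $T$ between its holes. It is 0 if there is only one hole. We make the following definitions at $U_1$, and symmetrically at $U_2$.

- A vertex of $B_1$ is *top* if its distance to $U_2$ is $\delta$. Its *successors* are its neighbours at distance $\delta-1$ from $U_2$. Every vertex of $B_1$ adjacent to a successor is top.
- A top vertex is *free* if its value is at least 4 and it does not have two nonadjacent neighbours of value 3 on $B_1$.
- The annulus is *pointed* at $U_1$ if all top vertices of $B_1$ have value at least 4 and one of them is free. It is *sharp* at $U_1$ if all of them are free.

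An *advance* at $U_1$ removes a subset of $B_1$ containing a top vertex and then cleans. It lowers $\delta$ by one. The new top vertices are the successors of the removed top vertices. It creates no new top vertex on $B_2$, so it preserves sharpness at $U_2$. All our advances are made by operations that preserve uncolourability.

**Lemma 5.2 (step).** Let an annulus with $\delta\ge3$ be pointed at $U_1$, and let $u\in B_1$ be free. An advance removing $u$ gives an annulus that is sharp at $U_1$.

*Proof.* Colour $u$, saving its neighbours of value 3, and clean. The state is closed, and the new top vertices have value 4.

Suppose one of them, $t$, is not free. Its two neighbours of value 3 were top vertices of $B_1$, so their values dropped. Hence they are the neighbours $a,b$ of $u$ on $B_1$. Since $a$ and $b$ both survive, neither $uta$ nor $utb$ separates the holes. By (E), both triangles are faces, so $d(u)=3$.

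In this case discard $u$ instead, and clean. Then $t$ is the only top vertex, and it is free. ∎

**Lemma 5.3 (fork).** In an annulus with $\delta\ge3$, suppose $B_1$ has no top 3-vertex. Let $x\in B_1$ be top. Let $A_1,A_2$ be disjoint paths of 3-vertices on $B_1$, each containing a neighbour of $x$. Suppose that, for each $i$, colourings and discardings can remove exactly $\{x\}\cup A_i$ and leave a closed state. Then one of these two advances gives a pointed annulus.

*Proof.* In both advances, the new top vertices are the successors of $x$, and they have value at least 4. Fix a successor $t$, and suppose it is free in neither.

After advance $i$, both neighbours of $t$ on the new cycle have value 3, and each is adjacent to $A_i$. Indeed, such a neighbour was either interior or a top vertex not adjacent to $x$.

Cut the original annulus along a shortest path from $x$ through $t$ to $U_2$. The resulting disc has copies $t_1,t_2$ of $t$, with boundary order $t_1,A_1,A_2,t_2$. Each new cycle meets the cut only at $t$ and crosses it there. So the disc contains a path of length two from $t_2$ to $A_1$, and another from $t_1$ to $A_2$.

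These paths must meet. Since $t$ has no neighbour in $A_1\cup A_2$, they have the same middle vertex. That vertex is joined to $t$ by two edges, which is impossible. ∎

**Lemma 5.4.** Let an uncolourable annulus have $\delta=2$, with all top vertices of $B_1$ and $B_2$ of value at least 4. Then, in each direction around $B_1$, some top vertex is immediately followed by a 3-vertex.

*Proof.* Suppose this fails in one direction, which we call forward. Each edge $tv$ with $t\in B_1$ and $v\in B_2$ has a face $tvy$ on its forward side.

First suppose that $y$ is interior for some such edge. Colour $v$, saving its forward neighbour on $B_2$ if that vertex has value 3. Then colour $t$.

Let $G'$ be obtained from $S$ by deleting the edges that leave $t$ or $v$ on the forward side. One face of $G'$ contains both holes and is incident with $tv$ and with all ends of the deleted edges. For each vertex other than $t$ and $v$, subtract from $f$ its number of deleted edges, not counting the saved edge.

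No value falls below 3. By (E), only $y$ loses two. Every boundary vertex that loses one had value at least 4, because it is top or is an unsaved forward neighbour. Zhu's theorem for $G'$ and the edge $tv$ now shows that the state left after colouring $v$ and $t$ is colourable. This is a contradiction.

If $y$ is never interior, these faces fill the annulus. Then every vertex is top, and $e(S)=2|S|$. If some vertex $y$ has degree 3, discard it and apply the same argument to the edge whose forward face has apex $y$. Otherwise $S$ is 4-regular, and the degree theorem applies. ∎

**Proposition 5.5.** An annulus with $\delta\ge4$ that is sharp at both holes is colourable.

*Proof.* Suppose not. By Lemma 5.2, we may assume $\delta=4$. Call a triangle a *pinch* if it contains an edge of $B_1$ and separates the holes.

If there is a pinch, every shortest path between the holes meets it, so one of its two vertices on $B_1$ is top. Step at that vertex. At most one old vertex of $B_1$ survives. If there is no pinch, step at $U_2$. We now have $\delta=3$, both holes are sharp, and

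$(*)$ either there is no pinch, or $B_1$ has at most one 3-vertex.

We consider two alternative next steps. A step at $U_2$, followed by Lemma 5.4, shows that in each direction some top vertex of $B_1$ is followed by a 3-vertex.

Choose a top vertex $u\in B_1$ whose forward neighbour is a 3-vertex, and step at $u$ instead. By Lemma 5.4, some successor $t$ of $u$ is followed, in the forward direction on the new cycle, by a 3-vertex $b$. This vertex was top and its value dropped, so it is the backward neighbour of $u$. If $utb$ were a face, $b$ would precede $t$. By (E), $utb$ is therefore a pinch.

By $(*)$, the cycle $B_1$ has exactly one 3-vertex $w$, and both its neighbours $w^-,w^+$ are top. Because of the pinch, every top vertex is adjacent to $t$. The vertex $w$ is not adjacent to $t$.

The 4-cycle $w^-ww^+t$ lies on the closed $U_1$-side of the pinch and avoids the edge $ub$. So both holes lie on the same side of it. By (E), the other side contains a diagonal. This cannot be $wt$. It also cannot be $w^-w^+$, which would be an edge of $B_1$ and so would border $U_1$. This is a contradiction. ∎

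## 6. The cylinder inequality

**Proposition 6.1.** There is an absolute constant $C_1$ such that every irreducible state satisfies $|S|\le C_1(\rho+101)$.

Define the *load* $\lambda(\sigma)=\sum_{v\in S}\min\{2,5-f(v)\}$. Put $\delta^*=\delta$ for closed states and $\delta^*=\delta-2$ otherwise. Let $\beta=1/(100C_0)$ and $\eta=\beta/10$. We will prove that every irreducible state satisfies
$$\Psi:=\rho-\beta\lambda-\eta\delta^*\ge-100. \tag{2}$$

Absorbing a shortest path between the holes and applying Proposition 4.1 gives
$$|S|\le\delta+C_0(\rho+3\delta). \tag{3}$$
Together, (2) and (3) imply Proposition 6.1. Also, (3) implies (2) when $\delta\le30$.

For this section and the next, let $\sigma$ be a smallest counterexample to (2). Then $\delta>30$.

### Forbidden moves

The *loss* of a move is $\lambda(\sigma)-\lambda(\sigma-M)$ plus its number of tokens. We consider only moves of cost at most 3 and loss at most 30, with $M$ within distance two of the holes. Absorbing one more vertex adds at most 2 to the loss. So the loss needs checking only when $M$ has unbounded size.

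We choose a *main* piece as follows.

- **I.** If a component of $H$ is adjacent to both holes of the result, take it as the main piece. Every other piece then has only one hole.
- **II.** Otherwise take $R$, possibly empty, as the main piece. The components of $H$ are then one-sided.

Put $\gamma=s(H)-c(M)+\sum\rho(\pi)$, where the sum is over the other pieces. By Proposition 4.1, these pieces have $n\le C_0(\gamma+3)$ vertices in total. The width of $\sigma$ exceeds that of the main piece by at most $n+4$. Hence (1) gives
$$\Psi(\sigma)-\Psi(\text{main})\ge\gamma-\beta(30+2n)-\eta(n+6).$$
The right side is positive if $\gamma\ge1$. By minimality, $\gamma\le0$.

In particular, $s(H)+\rho(R)\le c(M)$ in case I, and $\rho(H)\le c(M)$ in case II. With Lemma 3.1, the bound $\gamma\le0$ gives three rules.

**(P1)** No move is profitable.

**(P2)** Suppose $c(M)\le2$ and all resulting values are positive. Then $|R|\le1$. If there are at least three tokens, they all lie on one vertex.

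**(P3)** Suppose all resulting values are at least 2, with no triangle of 2-vertices. Suppose there are at least three tokens, lying on at least two vertices. Suppose also that some token is on a vertex that is not tight in $\sigma$, and that no tight vertex has two tokens. Then $R=\emptyset$, and there are exactly three tokens.

In (P2) and (P3), the conditions on the values exclude case II. In (P3), a single tight vertex as $R$ gives $\rho(R)=2$ and $s(H)\ge2$. Any other nonempty $R$ gives either $\rho(R)\ge4$, or $\rho(R)=3$ and $s(H)\ge1$.

### The boundary of $\sigma$

**Claim 1.** The state $\sigma$ is an annulus.

*Proof.* By Lemma 5.1 and irreducibility, it suffices to show that $\sigma$ is closed. Suppose not. Repeatedly absorb a vertex $x$ that is adjacent to an original hole and currently has value at most 2. Stop if an originally interior vertex acquires three absorbed neighbours.

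We show inductively that this is a run and that the load never decreases. By (P1) and Lemma 3.2(b), $x$ has value 2 and its neighbours are consecutive. No two adjacent neighbours of $x$ have values at most 3, since absorbing them with $x$ would have negative cost.

Suppose $x$ has at most one neighbour of value at least 4. Then it has at most two other neighbours. Absorbing $x$ and these neighbours contradicts (P1), by Lemma 3.2. So $x$ has two neighbours of value at least 4, and the load does not decrease.

If the process reaches a closed state, then $\rho$ is unchanged and neither $\lambda$ nor $\delta^*$ has decreased. That state is a smaller counterexample.

Otherwise an interior vertex $u$ has three absorbed neighbours. Append $u$ to the run. The three paths from $u$ through these neighbours to their hole divide the sphere into three regions. By (P1), the remaining vertices all lie in one region. So one of the three neighbours has no remaining neighbour. This contradicts Lemma 3.2(a) and (P1). ∎

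Write $B=B_1$. Everything below also applies to $B_2$. A path $uu'$ on $B$ is *exceptional* if $u,u'$ have degree 3 and their other neighbours on $B$ are two distinct 5-vertices.

**Claim 2.** A vertex $u\in B$ of degree 3 with a neighbour of value 3 lies in an exceptional path.

*Proof.* Note that $f(u)=3$. Let $z$ be the interior neighbour of $u$.

First let $auu'b$ be consecutive on $B$, with $d(u)=d(u')=3$. All four are adjacent to $z$, and $a\ne b$ because $d(z)\ge5$. If $f(a)\le4$, colour $z$ saving $\{a,u\}$, and discard $u$ and $u'$. The cost is 2, with two tokens on $a$ and one on $b$. This contradicts (P2). By symmetry, $uu'$ is exceptional.

We may thus assume that the neighbours $a,b$ of $u$ on $B$ have degree at least 4, and that $f(a)=3$. So $a$ is not tight.

If $f(b)=3$ and $ab$ is an edge, colour $z$ saving $\{a,u,b\}$, and discard $u$. The cost is 3, with two tokens on each of $a$ and $b$. This contradicts (P3).

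In all other cases, colour $z$ saving $\{a,u\}$, and discard $u$. The cost is 3, with two tokens on $a$ and one on $b$. By (P3), the result is irreducible and has the same potential as $\sigma$.

We show that $z$ has three neighbours of value at least 4. Then $\lambda$ rises by at least 1, while $\delta^*$ falls by at most 4, so the result is a smaller counterexample.

Let $z^-,a,u,b,z^+$ be consecutive around $z$. The vertices $z^-,z^+$ are distinct, and they are interior because $d(a),d(b)\ge4$. So we are done if $f(b)\ge4$.

Suppose $f(b)=3$. Consider the move that colours $a$, colours $b$ saving $u$, and discards $u$. It has cost 1 and leaves $z$ with value 3. By (P1), its result is irreducible, so $z$ has a further neighbour $y$. If $f(y)=3$, then absorbing $\{a,u,b,z,y\}$ costs at most 1 and separates $z^-$ from $z^+$, contrary to (P1). Hence $f(y)\ge4$. ∎

If all vertices of $B$ have value 3, except possibly for one 4-vertex, call $B$ itself a *row*. Otherwise the *rows* are the maximal paths of 3-vertices on $B$. Each row has cost at most 1. By Claim 2, a non-exceptional row with at least two vertices has all degrees at least 4.

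**Claim 3.** No interior vertex has three neighbours in a row $A$. The state $\sigma-A$ is an irreducible annulus, and absorbing $A$ has loss at most 4.

*Proof.* Suppose a path $Q$ of 3-vertices in $A$ contains three neighbours of some interior vertex $z$. Choose $Q$ minimal. Then $z$ has exactly three neighbours in $Q$, including both ends. It is the only such vertex, since a second one would give a $K_{3,3}$ minor with the hole. Each vertex of $Q$ has at least two interior neighbours, so absorbing $Q$ has loss at most 1.

Absorbing $Q\cup\{z\}$ costs at most 1. Consider the three paths from $z$ through its neighbours in $Q$ to $U_1$. One of these neighbours is not incident with the region containing $U_2$, and it has an interior neighbour other than $z$. So the result is disconnected, contrary to (P1).

If $A=B$ contains a 4-vertex, we now know that absorbing the other vertices of $B$ has loss at most 0. The same separation argument then applies to $B\cup\{z\}$.

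It follows that $\sigma-A$ is closed. It is irreducible, so it is an annulus by Lemma 5.1. The loss is at most 0 if $|A|\ge3$, and at most 4 otherwise. ∎

Call a vertex of $B$ *flat* if it has degree 4.

**Claim 4.** No row contains three consecutive flat vertices, and $B$ has a vertex of value at least 4.

*Proof.* Suppose $u_1,u_2,u_3$ are consecutive flat 3-vertices. Let $z_i$ be the interior vertex of the face on $u_iu_{i+1}$. Colour $z_1$ saving $\{u_1,u_2\}$, colour $z_2$ saving $\{u_2,u_3\}$, and discard $u_2,u_1,u_3$. If $|B|\ge4$, this has cost 2 and four tokens, contrary to (P2). If $|B|=3$, it has cost 1 and two tokens, contrary to (P1).

Next suppose the row is $B$, and its 4-vertex $q$ and a neighbour $u\in B$ are both flat. Colour the interior vertex of the face on $qu$, saving $\{q,u\}$. Then discard $q$ and $u$. The cost is 3, and the result is closed. Two tokens lie on non-tight vertices of $B$, and two more lie on distinct interior vertices. This contradicts (P3).

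Finally, suppose all of $B$ has value 3. Absorbing $B$ has cost 0, lowers $\delta^*$ by 1, and raises $\lambda$ by $\sum_{v\in B}(d(v)-4)\ge1$. This gives a smaller counterexample. ∎

For a row $A$, put $\tau=\sigma-A$, and let $B'$ be its boundary cycle at the first hole. Call the vertices of $B'\setminus B$ *new*. They have value 3 or 4 in $\tau$.

**Claim 5.**

(a) Unless $A$ is exceptional, no new 3-vertex is adjacent to $B\setminus A$.

(b) Let $Z$ be a component of the 3-vertices of $B'$ that contains a new vertex. Then $Z$ is a path of at most three new vertices.

(c) For each edge $zz'$ of $Z$, there is $b\in A$ such that colourings turn $\sigma$ into the following state $\tau_b$. It agrees with $\tau$, except that $b$ is retained with value 2 and neighbours $z,z'$, and that $z,z'$ have value 4.

*Proof.* The two neighbours in $A$ of a new 3-vertex are consecutive around it, so they form a face with it. If this vertex is adjacent to $B\setminus A$, one of those neighbours has degree 3. By Claim 2, $A$ is then exceptional, and its neighbours on $B$ have value 4 in $\tau$. This proves (a) and shows that $Z$ has only new vertices.

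For an edge $zz'$ of $Z$, let $b\in A$ be the third vertex of its face on the hole side. Then $b$ is flat, and both its neighbours on $B$ lie in $A$. Consecutive edges of $Z$ give consecutive flat vertices. So Claim 4 gives (b).

For (c), colour a neighbour of $b$ on $B$ that has value 3. The other neighbour still has value at least 3: if the two are adjacent, it is the 4-vertex of $B$, by Claim 4. Colour it, saving $b$. Then colour the rest of $A-b$ in any order. ∎

## 7. Making the holes sharp

**Lemma 7.1.** Let $\sigma^\circ$ be $\sigma$, or an uncolourable annulus of width at least 20 obtained from $\sigma$ by advances at $U_2$. At most four advances at $U_1$ turn $\sigma^\circ$ into an uncolourable annulus that is sharp at $U_1$.

Apply this lemma at $U_1$, and then symmetrically at $U_2$. We obtain an uncolourable annulus of width greater than 20 that is sharp at both holes. This contradicts Proposition 5.5. So the lemma completes the proof of (2) and of Proposition 6.1.

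*Proof.* Operations near $U_1$ are the same in $\sigma^\circ$ as in $\sigma$, and cleaning at $U_1$ cuts off the same vertices. We may therefore use Section 6, while top vertices refer to the second hole of $\sigma^\circ$. By Lemma 5.2, it suffices to reach a pointed annulus in at most three advances.

**Case 1: $B$ has no top 3-vertex and has at least two vertices of value at least 4.**

If the annulus is not pointed, a top vertex $x$ has neighbours in two different rows $A_1,A_2$. For each $i$, colour $x$, saving its neighbour in $A_{3-i}$, and then colour $A_i$ in order. By Claims 3 and 5(a), the result is closed unless $A_i$ is exceptional.

If $A_i=uu'$ is exceptional, with $u$ adjacent to $x$, modify this as follows. After colouring $x$, colour $u'$ saving $u$, and discard $u$. Again the result is closed. Now apply Lemma 5.3.

**Preparation for the other cases.** By Claim 4, one of the following applies. Take the first that does.

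(i) Some top 3-vertex $z$ has no neighbour of value 3. Put $A=\emptyset$ and $Z=\{z\}$.

(ii) Some row $A$ with $|A|\ge2$ contains a top vertex. Then all top vertices of $\sigma-A$ are new.

(iii) The only top vertex is a 5-vertex $z$, and $A=B-z$ is a row. Put $Z=\{z\}$.

Let $\tau=\sigma-A$, with boundary cycle $B'$. The set $A$ can be removed by colourings. In (iii), $z$ is a top 3-vertex of $\tau$ with no neighbour of value 3, by Claim 5. In that case the removal of $A\cup\{z\}$ will count as one advance.

**Case 2: (i) or (iii) holds, or a top vertex $z$ of $\tau$ is an end of a path $Z$ from Claim 5.**

Let $x,z'$ be the neighbours of $z$ on $B'$, where $x$ has value at least 4. If $z'\notin Z$, colour $z$. Otherwise use $\tau_b$ for the edge $zz'$: colour $z$ saving $b$, and discard $b$.

The result is closed, and the whole move from $\sigma$ has cost at most 2. By (P2), cleaning cuts off at most one vertex. Such a vertex has at most two remaining neighbours. Hence all interior neighbours of $z$ in $\tau$ survive. They form a path of 4-vertices.

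If the result is not pointed, a successor $t$ of $z$ has two nonadjacent neighbours of value 3 on the new induced cycle. So $t$ is the only interior neighbour of $z$. Thus $z$ has degree 3 in $\tau$, and $t$ is adjacent to $x,z,z'$.

Suppose $t$ has no other neighbour on $B'$. Start again from $\tau$, or from $\tau_b$ if $z'\in Z$. Colour $t$ saving $z$, discard $z$, and discard $b$ if it is present. This amounts to two advances, and the result is closed. The successors of $t$ have value 4 and no neighbours of value 3. So the annulus is pointed.

Otherwise one of the neighbours of $t$ on $B'-z$ was cut off. It must be a neighbour of $z$ with degree and value 3 in $\tau$, so it is $z'$. The next vertex $z''$ of $B'$ is then adjacent to $t$, and the neighbours of $t$ on the new cycle are $x$ and $z''$.

Hence $Z=zz'z''$, and $z''$ is a top end of $Z$. It has degree at least 4, since otherwise $t$ would have a third neighbour on the new cycle. So the argument above, with $z''$ in place of $z$, gives a pointed annulus.

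**Case 3: (ii) holds, and no end of a path from Claim 5 is top.**

We remove a top vertex $x$ of $\tau$ and a neighbour $z\in B'$ that is not top.

(α) If there is a top 3-vertex $x$, it is the middle of a path $Z=axz$. Use $\tau_b$ for the edge $ax$. Colour $x$ saving $b$, discard $b$, and colour $z$. The whole move has cost at most 2.

(β) Otherwise we may assume that $\tau$ is not pointed. So a top 4-vertex $x$ has nonadjacent neighbours $a,z$ of value 3. Since $|A|\ge2$, the vertex $x$ is not the only new vertex, and we may take $z$ to be new. Let $w$ be the other neighbour of $z$ on $B'$. Colour $x$ saving $a$, and then colour $z$. If $w$ has value 3, do this in $\tau_b$ for the edge $zw$, let $z$ save $b$, and discard $b$.

In both cases the result is closed. After cleaning, its top vertices are the successors of $x$, and they have value 4. Suppose one of them, $t$, is not free. Let $y,y'$ be its two nonadjacent neighbours of value 3 on the new cycle.

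Both $y$ and $y'$ are adjacent to $z$. In (β), each was either interior or a top vertex of value 4 not adjacent to $x$, so this is immediate. In (α), rule (P2) shows that no interior vertex of $\tau$ is cut off. Since $t$ is adjacent to neither $a$ nor $z$, the two vertices next to $t$ around $x$ are interior. They survive, so they are $y,y'$. Their values show that they are adjacent to $z$.

The new cycle has no third 3-vertex $y''$. Such a vertex would be adjacent to both $x$ and $z$, or to the first hole $U$ of $\tau$. Let $K$ be as in the cleaning lemma. Then
$$\{x,t\},\ \{z\},\ K\qquad\text{and}\qquad \{y\},\ \{y'\},\ \{y''\}$$
would be the branch sets of a $K_{3,3}$ minor, with $U$ added to the last set in the second case.

So $y,y'$ are the only 3-vertices of the new cycle, and neither is top. Colouring $t$ while saving one of them, and then colouring the other, leaves a closed state. Lemma 5.3 gives a pointed annulus. ∎

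## 8. Proof of Theorems 1 and 2

We recall the definitions of [12]. Consider a family of pairs $(G,X)$, where $G$ is a nonempty embedded graph and $X\subseteq V(G)$.

The family is *hyperbolic* if there is a constant $h$ with the following property. Suppose a closed curve meets $G$ only in vertices, $k$ times with multiplicity, and bounds an open disc that avoids $X$ and contains a vertex. Then the disc contains at most $h(k-1)$ vertices.

It is *strongly hyperbolic* if, in addition, the following holds. For every cylinder bounded by two cycles of $G$ whose interior avoids $X$, the number of vertices in the cylinder is bounded by a function of the total length of the cycles.

**Theorem (Postle and Thomas [12, Theorems 1.2 and 1.4]).** Let a strongly hyperbolic family be closed under cutting the surface along simple closed curves disjoint from the graph and capping the new boundaries. Then there is a constant $c$ such that every member $(G,X)$ on a surface of Euler genus $g$ satisfies:

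1. $|V(G)|\le c(g+|X|)$.
2. The edge-width is at most $cg$, or two vertices of $X$ have distance at most $c$, or $V(G)=X$.
3. If $X=\emptyset$, the edge-width is at most $c\log(g+1)$.

Let $\mathcal F$ consist of all pairs $(G,X)$ that have no set $D$ as in Theorem 1. Membership does not depend on the embedding, so $\mathcal F$ is closed under cutting.

**The family $\mathcal F$ is hyperbolic.** Let $S\ne\emptyset$ be the set of vertices in a disc as above. Cut out the disc, making $k$ copies of boundary vertices. Add one vertex outside it, adjacent to all the copies. Then add edges to obtain a simple triangulation $T$.

The state $(S,\,5-d_{V(T)\setminus S})$ has one hole. It is irreducible, because a deletable set would also be a set $D$ for $G$. Its potential is the number of edges meeting $S$, minus $3|S|$. By Euler's formula, this is at most $3(k-1)$. Proposition 4.1 gives $|S|\le3C_0(k-1)$.

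**The family $\mathcal F$ is strongly hyperbolic.** Take a cylinder whose boundary cycles have total length $k$. Draw it in the sphere and add edges to triangulate it. Its inner vertices form an irreducible state with at most two holes and $\rho\le3k$. Proposition 6.1 bounds their number.

Conclusion 1 is now Theorem 1.

For Theorem 2(b), take a minimal subgraph $G'$ that is not $f$-AT. By Lemma 2.1(a), the pair $(G',X\cap V(G'))$ lies in $\mathcal F$. Conclusion 1 gives (b), and with $X=\emptyset$ it gives (a) for the Alon–Tarsi number. Conclusion 3 gives (c). Conclusion 2 gives (d), since a graph whose vertices all lie in the independent set $X$ is $f$-AT.

Finally, suppose $G'$ has a set $D$ as in Theorem 1. Then $G'[D]$ is $(5-d_{V(G')\setminus D})$-paintable by [14]. If $G'-D$ is 5-paintable, so is $G'$: in each round, play first on $G'-D$, and then on the presented vertices of $D$ that have no neighbour just coloured. Each $v\in D$ is passed over at most $d_{V(G')\setminus D}(v)$ times. The analogous statement for choosability is immediate. Hence minimal non-5-paintable graphs and minimal non-5-choosable graphs lie in $\mathcal F$ with $X=\emptyset$. This completes (a). ∎

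**Remark.** We have not optimised the constants. Lemma 2.1(b) is specific to the graph polynomial when $|K|\ge2$, so our proof does not give the finiteness theorem for correspondence colouring.
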